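\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper]{geometry}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fW}{\mathfrak W}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{The law of the maximum in low-temperature Ising interfaces}
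\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_n$ be the maximum height of the Dobrushin interface of the low-temperature Ising model in a cylinder of side $2n$ in $\Z^d$, $d\ge3$. Gheissari and Lubetzky proved that $M_n-\E[M_n]$ is tight, and gave Gumbel-type tail bounds whose upper and lower exponents differ.

We determine the law of $M_n$. There are constants $\alpha,\lambda>0$ such that, up to a polynomially small error, $M_n$ is the integer part of $\alpha^{-1}(\log(\lambda(2n)^{d-1})+G)$ with $G$ a standard Gumbel variable, and the highest local maxima form a Poisson process. The Gumbel formula also gives the asymptotics of $\log\P(M_n<h)$ for all $\alpha^{-1}\log n\le h\ll n^2$. This range is optimal: the formula fails one unit below it, and at $h\asymp n^2$ it acquires a Brownian correction, which we compute.
\end{abstract}

\maketitle

\section{Introduction}

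This paper is about the highest point of the surface separating the two phases of the Ising model in dimension $d\ge3$. A \emph{cell} is a closed unit cube with vertices in $\Z^d$, its $(d-1)$-dimensional sides are \emph{faces}, and the cells in $\R^{d-1}\times[j-1,j]$ form \emph{level} $j$. A configuration $\sigma$ gives each cell a spin $\pm1$, and $F(\sigma)$ is the set of faces between opposite spins. The Ising measure $\mu_n^\mp$ on the cylinder
\[\Lambda_n=[-n,n]^{d-1}\times\R\]
with \emph{Dobrushin boundary conditions} freezes the cells outside $\Lambda_n$ to plus at levels $j\le0$ and to minus at levels $j\ge1$, and charges a factor $e^{-\beta}$ for each face of $F(\sigma)$. It is defined as the limit over cylinders of finite height. The \emph{interface} $\cI$ is the unbounded component of $F(\sigma)$, where faces sharing a vertex are connected. We put
\[M_n=\max\{x_d:x\in\cI\},\qquad N=(2n)^{d-1}.\]

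Dobrushin~\cite{Dob} proved that $\cI$ is rigid for large $\beta$, which gives $M_n=O(\log n)$. The finer theory is due to Gheissari and Lubetzky, who work in $d=3$ and indicate the changes for $d>3$. In~\cite{GL1} they showed that $M_n/\log n\to2/\alpha$ in probability, where $\alpha=\lim_r\alpha_r/r$ and $e^{-\alpha_r}$ is the probability of a plus connection from the plane to height $r$. In~\cite{GL2} they proved that $M_n-\E[M_n]$ is tight, that no centering makes it converge, and that for fixed $r$ and large $n$,
\[e^{-\bar\alpha r-C_\beta}\le\mu_n^\mp(M_n\ge\E[M_n]+r)\le e^{-\alpha_r+C_\beta},\qquad
e^{-e^{\bar\alpha r+C_\beta}}\le\mu_n^\mp(M_n\le\E[M_n]-r)\le e^{-e^{\alpha_r-C_\beta}},\]
with $\bar\alpha=4\beta+e^{-4\beta}$. The best bounds we know of are in~\cite[Theorem~1]{GL3}. There the constant factors are within $1\pm\epsilon_\beta$ of each other and $r$ may be as large as $\beta^{-2}\log N$, but the two exponents $\bar\alpha r$ and $\alpha_r$ remain. Chen and Lubetzky~\cite{CL} extended tightness to Potts and random-cluster interfaces. These results do not identify the subsequential limits of the centered maximum.

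Our first theorem identifies them. Let $\mu^-$ be the minus phase on $\Z^d$, and call two cells \emph{$*$-adjacent} if they share a vertex.

\begin{maintheorem}\label{thm:law}
For every $d\ge3$ there are $\beta_0,\delta>0$ such that for each $\beta>\beta_0$ there are $\alpha,\lambda>0$ with the following property. Let $t_n=\alpha^{-1}\log(\lambda N)$, and let $G$ have distribution function $\exp(-e^{-x})$. For all large $n$, one can couple $M_n$ under $\mu_n^\mp$ with $G$ so that
\[\E\big|M_n-\lfloor t_n+G/\alpha\rfloor\big|\le n^{-\delta}.\]
The $\mu^-$-probability that a given cell at level $0$ is joined to level $m$ by a $*$-path of plus cells lies between two constant multiples of $e^{-\alpha m}$. As $\beta\to\infty$,
\[\alpha=2(d-1)\beta-(3^{d-1}-1)e^{-2\beta}+O(e^{-4\beta}),\qquad\lambda=1+O(e^{-\beta/(5d)}).\]
\end{maintheorem}

\begin{remark}
For $d=3$, the law of large numbers shows that $\alpha$ is the constant of~\cite{GL1}. Since $t_n\to\infty$ and $t_{n+1}-t_n\to0$, the limit points of $M_n-\lfloor t_n\rfloor$ are exactly the laws of $\lfloor s+G/\alpha\rfloor$ with $s\in[0,1]$. The Fourier series of the fractional part gives, with Euler's constant $\gamma_{\rm E}$ and the Gamma function,
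\[\E[M_n]=t_n+\frac{\gamma_{\rm E}}\alpha-\frac12+\sum_{k\ne0}\frac{\Gamma(1-2\pi ik/\alpha)}{2\pi ik}\,e^{2\pi ikt_n}+O(n^{-\delta}).\]
\end{remark}

Theorem~\ref{thm:law} says that $\mu_n^\mp(M_n<h)$ is close to $\exp(-\lambda Ne^{-\alpha h})$. The next theorem finds how far into the two tails this formula holds. Let
\[\Theta(t)=\sum_{k\ge1\text{ odd}}\frac{8}{\pi^2k^2}\,e^{-\pi^2k^2t/8}\]
be the probability that a Brownian motion started uniformly in $(-1,1)$ stays there until time $t$.

\begin{maintheorem}\label{thm:tails}
In the setting of Theorem~\ref{thm:law} there is $\varsigma>0$ such that the following hold as $n\to\infty$.
\begin{enumerate}[(a)]
\item For every fixed $L$, uniformly over integers $\alpha^{-1}\log n\le h\le Ln^2$,
\[-\log\mu_n^\mp(M_n<h)=(1+o(1))\,\lambda Ne^{-\alpha h}\,\Theta(\varsigma^2h/n^2)^{d-1}.\]
\item For all integers $1\le h\le\alpha^{-1}\log n-1$, the left-hand side is at most $\frac12\lambda Ne^{-\alpha h}$.
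\end{enumerate}
\end{maintheorem}

We have $\Theta(0)=1$ and $\Theta(t)<1$ for $t>0$, so the Gumbel formula holds for $\alpha^{-1}\log n\le h\ll n^2$ and fails at both ends of this range. The lower end is the threshold for entropic repulsion found in~\cite{GL4}.

We also describe the other high points. For $u\in\Z^{d-1}$ let $H(u)=\max\{t:(u,t)\in\cI\}$. Call $u\in\cL_n=\{-n,\dots,n\}^{d-1}$ a \emph{local maximum} if it is the lexicographically first maximizer of $H$ within $\ell^\infty$-distance $\log^2n$ of $u$.

\begin{maintheorem}\label{thm:poisson}
In the setting of Theorem~\ref{thm:law}, let $n\to\infty$ along a sequence on which $t_n-\lfloor t_n\rfloor\to s$. Then the points $(u/n,H(u)-\lfloor t_n\rfloor)$, where $u$ ranges over the local maxima, converge in law to a Poisson process on $[-1,1]^{d-1}\times\Z$. Its intensity is the product of the uniform probability measure and the measure with mass $(1-e^{-\alpha})e^{-\alpha(k-s)}$ at $k$.
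\end{maintheorem}

\begin{remark}
Like the works above, we treat only large $\beta$. Some restriction is to be expected in high dimension, where minority spins percolate well below the critical temperature~\cite{ABL}. We do not know whether the theorems hold throughout the rigid phase in $d=3$.
\end{remark}

\subsection{Proof strategy and outline}
The main task is to show that the density $q_h$ of pillars of height at least $h$ satisfies $q_h\sim\lambda e^{-\alpha h}$. For the solid-on-solid model such asymptotics are known~\cite{Lac}, and there a typical tall peak is a straight column. An Ising pillar wanders, and it interacts with itself and with the rest of $\cI$ through the bubbles of the two phases.

We expand these interactions into \emph{decorations} attached to $\cI$, as in~\cite{BLP,HKZ}. We make their weights nonnegative by a device from the theory of planar contours~\cite{DKS}; see~\cite[\S3]{IST}. The decorated interface then factorizes exactly in two ways. Horizontally, it is a dilute hard-core gas of Dobrushin's walls. Vertically, it splits at each level that it crosses in a single cell. This gives a renewal structure of Ornstein--Zernike type, as in~\cite{BF,CIV}, on the base, spine and increments introduced in~\cite{GL1,GL2}.

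The two factorizations cannot be used together, because a pillar merges with every wall that it passes over. We therefore use them separately to compute the same probability $\mu_n^\mp(M_n\ge h)$, in a cylinder of side $n\approx e^{\beta h/(4d)}$. The first gives $Nq_h$. The second gives $e^{-\alpha h}$ times a constant that depends on $n$ but not on $h$. Comparing $h$ with $h+1$ shows that $e^{\alpha h}q_h$ is a Cauchy sequence. This argument tolerates errors that are polynomial in $n$, so it needs no fine control of the base of the pillar, which is the hardest step of~\cite{GL2}.

To pass from $q_h$ to $M_n$ we divide the cylinder into blocks. One inequality comes from FKG, as in~\cite{CLMST}. For the other we condition on the large walls, as in~\cite{GL4}. At heights of order $n^2$ the pillar reaches the side of the cylinder, and monotonicity shows that it is killed there.

\subsection{Organization}
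Section~\ref{sec:prelim} constructs the gas of walls and Section~\ref{sec:pillars} the renewal structure. Section~\ref{sec:density} proves the asymptotics of $q_h$. Section~\ref{sec:gumbel} treats $h=O(\log n)$ and proves Theorems~\ref{thm:law}, \ref{thm:tails}(b) and~\ref{thm:poisson}, except for the description of $\alpha$ through $\mu^-$. Section~\ref{sec:far} proves that description and completes Theorem~\ref{thm:tails}(a).

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $a=2(d-1)$ and $\beta$ is large. The constants $c,C>0$ depend only on $d$ and may change from line to line. The same holds for implicit constants in Sections~\ref{sec:prelim}--\ref{sec:density}. Constants $C_\beta$ and terms $o(1)$ may depend on $\beta$.

We identify a set of faces with its union. A face is \emph{horizontal} if it is normal to $e_d$, and \emph{vertical} otherwise. A vertical face in $\R^{d-1}\times[j-1,j]$ \emph{crosses} level $j$. A \emph{column} is the set of cells over a unit cube of $\Z^{d-1}$, and its \emph{vertices} are those of that cube. For a cell $v$, let $j(v)$ be its level and $\rho(v)$ the lexicographically first vertex of its column.

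A \emph{contour} is a connected set of faces $\gamma$ that is the boundary of a finite nonempty set of cells $V(\gamma)$. Every finite component of $F(\sigma)$ is a contour. An \emph{interface} is a connected set $F(\sigma)$, where $\sigma$ differs in finitely many cells from the configuration that is plus exactly at levels $j\le0$. A \emph{surface} is a contour or an interface. We use the standard bound $e^{Cm}$ on the number of connected sets of $m$ faces through a given point.

In $\Z^{d-1}$, distance, adjacency and connectivity refer to the $\ell^\infty$ norm. For finite $S\subset\Z^{d-1}$, let $S^+$ be the set of vertices within distance $1$ of $S$. The \emph{hull} $\hat S$ is the complement of the infinite component of $S^c$.

\begin{fact}[cf.~\cite{Tim}]\label{fact:boundary}
If $S$ is finite and connected and $U$ is a component of $S^c$, then $U\cap S^+$ is connected.
\end{fact}

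Indeed, suppose that $U\cap S^+$ splits into two nonadjacent parts. Every triangle has an even number of edges between $S$ and the first part. Triangles generate the cycle space, so the same holds for every cycle. But a cycle that joins the two parts through $U$ and returns through $S$ has one such edge.

\begin{lemma}\label{lem:plus}
\begin{enumerate}[(i)]
\item The plus cells bordering a component of $F(\sigma)$ are $*$-connected. If $\gamma$ is a finite component, no plus $*$-path joins $V(\gamma)$ to its complement.
\item Under $\mu_n^\mp$, let $P$ be the plus $*$-cluster of the frozen plus cells. Then $H(u)$ is the greatest height of $P$ over $u$. In particular, $H(u)$ is increasing in $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Faces that share a vertex have plus cells that share this vertex. At a vertex of $\gamma$, the faces of $F(\sigma)$ are those of $\gamma$, so two cells there have equal spins only if they are on the same side of $\gamma$. At any other vertex all cells are on the same side. This proves (i).

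By (i), every face of $\cI$ borders $P$. Conversely, let $v$ be the top cell of $P$ in some column, and suppose that its top face lies in a finite component $\gamma$. By (i), $v\notin V(\gamma)$, so $\gamma$ has a higher face in this column. The plus cell of that face is in $P$ and above $v$, a contradiction.
\end{proof}

\subsection{Cluster expansion and decorations}

\begin{theorem}[\cite{KP}; see also {\cite[Chapter~5]{FV}}]\label{thm:KP}
For large $\beta$ there is a function $\Phi$ on finite connected sets of faces with the following properties. It is invariant under the symmetries of $\Z^d$, it vanishes on sets that are not unions of contours, and $|\Phi(D)|\le e^{-(\beta-C)|D|}$. For every bounded $U\subset\R^d$,
\[\sum_{\{\gamma_i\}}\prod_ie^{-\beta|\gamma_i|}=\exp\sum_{D\subset U}\Phi(D),\]
where the left sum is over families of pairwise disjoint contours contained in $U$.
\end{theorem}

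For a contour $\Sigma$ put $\fm(\Sigma)=|\Sigma|$. For an interface, let $\fm(\Sigma)$ be the number of vertical faces plus, for each column, the number of horizontal faces minus one. A surface \emph{fits} in $\Lambda_n$ if all its vertical faces lie in $\Lambda_n$. For such a surface consider
\begin{equation}\label{eq:law}
\exp\Big(-\beta\fm(\Sigma)-\sum_{D\subset\Lambda_n,\ D\cap\Sigma\ne\emptyset}\Phi(D)\Big).
\end{equation}
Apply Theorem~\ref{thm:KP} to the other components of $F(\sigma)$ in a cylinder of finite height, and let the height grow, using dominated convergence. For an interface, this shows that $\mu_n^\mp(\cI=\Sigma)$ is proportional to~\eqref{eq:law}. For a contour, \eqref{eq:law} equals the probability that $\Sigma$ is a component of $F(\sigma)$ under the measure $\mu_n^-$ with minus boundary conditions. The latter also holds for $n=\infty$, with $\Lambda_\infty=\R^d$ and $\mu_\infty^-=\mu^-$.

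Call $D$ a \emph{decoration} if $\Phi(D)\ne0$. Define
\[\psi_n(D,\Sigma)=|\Phi(D)|\,\#\{f\in\Sigma:f\cap D\ne\emptyset,\ f\cap\Lambda_n\ne\emptyset\}-\Phi(D)\one\{D\subset\Lambda_n,\ D\cap\Sigma\ne\emptyset\}\ \ge0.\]
The number $\kappa=\sum_{D:D\cap f\ne\emptyset}|\Phi(D)|$ does not depend on the face $f$. It is $O(e^{-2d\beta})$, since a contour has at least $2d$ faces. Set $\beta'=\beta+\kappa$.

\begin{definition}
A \emph{decorated surface} is a pair $\Gamma=(\Sigma,\cD)$, where $\Sigma$ is a surface and $\cD$ is a finite set of decorations that meet $\Sigma$. Its \emph{energy} and \emph{weight} are
\[\cE(\Gamma)=\fm(\Sigma)+\sum_{D\in\cD}|D|,\qquad w_n(\Gamma)=\one\{\Sigma\text{ fits in }\Lambda_n\}\,e^{-\beta'\fm(\Sigma)}\prod_{D\in\cD}\big(e^{\psi_n(D,\Sigma)}-1\big).\]
We write $w=w_\infty$.
\end{definition}

The weight $w$ is invariant under the lattice symmetries that preserve the class of surfaces. It equals $w_n$ when all vertical faces and decorations lie in $\Lambda_n$. For a fixed $\bar\beta=\beta-C$ and all $n\le\infty$,
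\begin{equation}\label{eq:weight}
0\le w_n(\Gamma)\le e^{-\bar\beta\cE(\Gamma)}.
\end{equation}
Summing the product over $\cD$ gives $\exp\sum_D\psi_n(D,\Sigma)$. If $\Sigma$ fits, the number of its faces meeting $\Lambda_n$ is $\fm(\Sigma)$ for a contour, and $\fm(\Sigma)+(2n+2)^{d-1}$ for an interface. Hence $\sum_\cD w_n(\Sigma,\cD)$ equals~\eqref{eq:law} for a contour, and is a constant multiple of~\eqref{eq:law} for an interface.

Let $\P_n$ be the probability measure on decorated interfaces proportional to $w_n$. We have shown that its marginal on $\Sigma$ is the law of $\cI$ under $\mu_n^\mp$.

\subsection{Walls}
A vertex $u\in\Z^{d-1}$ is \emph{regular with height $t$} for a decorated interface if every column with vertex $u$ is plus at levels $j\le t$ and minus above, and no decoration meets $\{u\}\times\R$. Other vertices are \emph{irregular}.

\begin{definition}
A \emph{wall} is a decorated interface $W$ whose set $S(W)$ of irregular vertices is nonempty and connected. For $u\notin S(W)$ let $\phi_W(u)$ be the height of $u$; it vanishes outside the hull $\hat S(W)$. Walls $W,W'$ are \emph{compatible} if $S(W)^+\cap S(W')=\emptyset$.
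\end{definition}

The following is the decorated version of Dobrushin's standard wall representation~\cite{Dob,HKZ}.

\begin{lemma}\label{lem:walls}
Decorated interfaces $\Gamma$ are in bijection with finite families of pairwise compatible walls. Over $S(W)$, the interface $\Gamma$ is $W$ shifted up by $\sum_{W'\ne W}\phi_{W'}$. Every vertex $u$ outside the sets $S(W)$ is regular with height $\sum_W\phi_W(u)$. Moreover, $\cE(\Gamma)=\sum_W\cE(W)$ and $w_n(\Gamma)=\prod_Ww_n(W)$.
\end{lemma}

\begin{proof}
We first ignore the requirement that $F(\sigma)$ be connected. Let $S$ be a component of the irregular set of $\Gamma$, and $U$ a component of $S^c$. The vertices of $U\cap S^+$ are regular. Adjacent regular vertices share a column, so by Fact~\ref{fact:boundary} they all have the same height $t_U$. Keep the spins in the columns with a vertex in $S$, and keep the decorations over $S$. Every other column has its vertices in a single $U$; make it plus up to level $t_U$ and minus above. Finally shift everything down by the value $t_U$ of the infinite component. The result has irregular set $S$, and is the wall assigned to $S$.

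Conversely, take a compatible family. Each $\phi_{W'}$ is constant on $S(W)^+$ for $W\ne W'$. So the description in the lemma is consistent on every column, and defines some $\Gamma$ with the given walls. Two objects with the same walls differ over each vertex by a vertical shift. These shifts agree at adjacent vertices and vanish far away, so the objects are equal.

A finite component of $F(\sigma)$ has an even number of horizontal faces in each column, so it cannot pass over a regular vertex. It therefore lies over a single $S(W)$. Thus $F(\sigma)$ is connected if and only if the same holds for each wall. Finally, each vertical face, each column with several horizontal faces, and each decoration together with the faces that meet it, belongs to exactly one wall. Since $\psi_n$ is invariant under vertical shifts, the last claim follows.
\end{proof}

Every irregular vertex lies under a vertical face, a decoration, or a column with several horizontal faces. Hence
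\begin{equation}\label{eq:size}
|S(W)|\le2^{d-1}\cE(W).
\end{equation}
Note also that $w_n(W)>0$ only if $S(W)$ meets $\cL_{n+1}$, and that $w_n(W)=w(W)$ if $S(W)\subset\cL_n$.

\begin{lemma}\label{lem:count}
There are at most $e^{Cm}$ walls of energy $m$ whose hull contains a given vertex. There are at most $e^{Cm}$ decorated contours of energy $m$ that enclose a given cell.
\end{lemma}

\begin{proof}
By~\eqref{eq:size} there are at most $e^{Cm}$ choices of $S=S(W)$. Given $S$, the interface of $W$ is determined by its faces that meet $S^+\times\R$, of which there are at most $Cm$. One of them is at height $0$. They form a connected set: an excursion of a path away from them stays at constant height over one component $U$ of $S^c$, and can be rerouted over $U\cap S^+$ by Fact~\ref{fact:boundary}. So there are at most $e^{Cm}$ choices of these faces. The same bound holds for a contour of at most $m$ faces enclosing a given cell.

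In both cases the decorations meet a given set of at most $Cm$ faces and have total size at most $m$. For a large constant $C'$, the number of choices is at most $e^{C'm}\prod_D(1+e^{-C'|D|})\le e^{Cm}$, the product being over connected sets $D$ that meet those faces.
\end{proof}

\subsection{Gases of walls}
Let $z$ be a summable function on walls with $0\le z\le e^{-\bar\beta\cE}$. The \emph{gas with activity $z$} is the random compatible family with probability proportional to $\prod_Wz(W)$. We identify it with a decorated interface. Thus $\P_n$ is the gas with activity $w_n$. In any gas, deleting walls shows that
\begin{equation}\label{eq:peierls}
\P(W_1,\dots,W_k\text{ are present})\le z(W_1)\cdots z(W_k)\qquad\text{for distinct }W_i.
\end{equation}

Let $\fW_u$ be the set of walls present whose hull contains $u$. By Lemma~\ref{lem:walls}, $\fW_u$ determines $H(u)$. If $W\in\fW_u$ and another wall $W'$ shifts $W$, then $\hat S(W)\subset\hat S(W')$, so $W'\in\fW_u$ too. The energy of a set of walls is the sum of their energies.

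\begin{lemma}\label{lem:tail}
In any gas, $\P(\cE(\fW_u\cup\fW_{u'})\ge t)\le Ce^{-(\beta-C)t}$ for all $u,u',t$. If $K\ge2^da$, then for $h\ge1$,
\[\P(H(u)\ge h)\le e^{Ch-a\beta h},\qquad\P(H(u)\ge h,\ H(u')\ge h)\le e^{Ch-2a\beta h}\quad\text{if }|u-u'|>Kh.\]
\end{lemma}

\begin{proof}
By~\eqref{eq:peierls} and a union bound, the first probability is at most $e^{-(\bar\beta-C)t}\prod_W(1+e^{-C\cE(W)})$, where $W$ ranges over walls with $u$ or $u'$ in their hull. The product is bounded, by Lemma~\ref{lem:count}.

If $H(u)\ge h$, the interface built from $\fW_u$ alone reaches height $h$. It crosses each of the levels $1,\dots,h$ in at least $a$ faces, so $\cE(\fW_u)\ge ah$. For two vertices, either $\fW_u$ and $\fW_{u'}$ are disjoint, or they share a wall of diameter more than $Kh$. By~\eqref{eq:size}, $\cE(\fW_u\cup\fW_{u'})\ge2ah$ in both cases.
\end{proof}

The next lemma uses the swapping argument of van den Berg~\cite{vdB}.

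\begin{lemma}\label{lem:mix}
Let $A\subset\Z^{d-1}$ be finite. Suppose that two activities agree on every $W$ such that $S(W)$ is contained in the $r$-neighborhood of $A$. Then the two laws of $(\fW_u)_{u\in A}$ are within $C|A|e^{-c\beta r}$ in total variation.
\end{lemma}

\begin{proof}
Sample the two gases $\xi,\xi'$ independently. Let $\cK\subset\xi\cup\xi'$ be the smallest set that contains the walls whose hull meets $A$ and is closed under incompatibility. On the event that all walls of $\cK$ lie in the $r$-neighborhood, exchanging $\xi\cap\cK$ with $\xi'\cap\cK$ is a measure-preserving involution. It suffices to bound the probability of the complement.

On the complement, $\xi\cup\xi'$ contains distinct walls $W_1,\dots,W_k$ such that $\hat S(W_1)$ meets $A$, consecutive walls are incompatible, and $\sum_i\cE(W_i)\ge cr$. By~\eqref{eq:peierls}, a given sequence is present with probability at most $e^{-c\bar\beta r/2}\prod_i2e^{-\bar\beta\cE(W_i)/2}$. By Lemma~\ref{lem:count},
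\[\sum_{W:\,u\in\hat S(W)}2|S(W)^+|e^{-\bar\beta\cE(W)/2}\le\tfrac12\qquad\text{for every }u.\]
Summing over $W_k,\dots,W_1$ in turn, and then over $k$, gives the bound.
\end{proof}

\section{Decomposition of tall pillars}\label{sec:pillars}

\subsection{Spines and increments}
We adapt the decomposition of~\cite{GL1,GL2}. Our cut levels refer to the whole surface, including its decorations.

\begin{definition}
Let $\Gamma$ be a decorated surface, and let $j$ be a level, with $j\ge1$ if $\Gamma$ is an interface. We call $j$ a \emph{cut level} if it is crossed by exactly $a$ faces of the surface and by no face of a decoration. These faces are then the sides of one cell $v$, the \emph{cut cell}. We say that $\Gamma$ \emph{ends at $v$} if, in addition, only the sides and top of $v$ rise above the middle of level $j$. A \emph{spine from $v$} is a decorated contour with cut cell $v$ in which only the sides and bottom of $v$ go below the middle of level $j$.
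\end{definition}

Two or more cells in a level have at least $a+2$ sides on their boundary. A decoration that crosses a level does so in at least $a$ faces, being a union of contours. Therefore:
\begin{equation}\label{eq:noncut}
\text{a non-cut level crossed by the surface is crossed by at least $a+2$ faces of $\Gamma$.}
\end{equation}

Let $X$ be a spine from $v$. Its height $\hgt(X)$ is the top level of its contour minus $j(v)$. We normalize its energy and weight so that the bare cube $v$ has energy $0$ and weight $1$:
\[\cE_0(X)=\cE(X)-(a+2),\qquad\omega_n(X)=e^{(a+2)\beta'}w_n(X),\qquad\omega=\omega_\infty.\]
Then $\omega_n\le e^{-\bar\beta\cE_0}$ and $\cE_0(X)\ge a\hgt(X)$. By Lemma~\ref{lem:count}, for all $n\le\infty$,
\begin{equation}\label{eq:crude}
\sum_{X\text{ from }v:\ \cE_0(X)\ge t}\omega_n(X)\le Ce^{-(\beta-C)t}.
\end{equation}

A decorated surface $\Gamma$ with cut cell $v$ splits into a decorated surface $\Gamma'$ ending at $v$ and a spine $X$ from $v$. Both parts are connected, since a path between them passes through the sides of $v$. Conversely, any such pair can be glued. Each decoration lies on one side of the cut level, and meets the same faces before and after gluing. So gluing is a bijection, and
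\begin{equation}\label{eq:glue}
w_n(\Gamma)=w_n(\Gamma')\,\omega_n(X).
\end{equation}

An \emph{increment} is a spine that ends at a higher cell and has no cut level in between. A \emph{cap} is a spine with only one cut level. Both are called \emph{pieces}. Every spine is a unique concatenation of $k\ge0$ increments and a cap. Heights add and weights multiply under this concatenation.

The increments of height $1$ are the straight one, with $\cE_0=a$, and $3^{d-1}-1$ diagonal ones, with $\cE_0=a+2$. They have no decorations. By~\eqref{eq:noncut}, an increment of height $k\ge2$ has $\cE_0\ge ak+2(k-1)$. For $k=2$ it has $\cE_0\ge2a+4$, since its middle level either meets a decoration or occupies two columns, and the latter requires two more horizontal faces. A cap of height $k$ has $\cE_0\ge(a+2)k$. In particular, every piece other than the bare cube and the straight increment satisfies
\begin{equation}\label{eq:gap}
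\cE_0(X)\ge\max\{(a+1)\hgt(X),1\}.
\end{equation}

Let $T_n(v,m)$ be the total $\omega_n$-weight of the spines from $v$ of height at least $m$. Write $T(m)=T_\infty(v,m)$.

\begin{proposition}\label{prop:renewal}
There is a unique $\alpha$ such that $\sum_X\omega(X)e^{\alpha\hgt(X)}=1$, the sum being over increments from a given cell. It satisfies $\alpha=a\beta-(3^{d-1}-1)e^{-2\beta}+O(e^{-4\beta})$. For some $B\in[\frac12,2]$ and all $m\ge0$,
\[T(m)=Be^{-\alpha m}\big(1+O(e^{-\beta(m+1)/2})\big).\]
\end{proposition}

\begin{proof}
Let $f(\zeta)$ and $g(\zeta)$ be the sums of $\omega(X)(e^{a\beta'}\zeta)^{\hgt(X)}$ over increments and over caps. The corresponding sum over all spines is $g/(1-f)$. By~\eqref{eq:crude} and~\eqref{eq:gap}, both series converge on a neighborhood of the disk $|\zeta|\le e^{\beta/2}$. On this disk,
\[f(\zeta)=\zeta+O(e^{-\beta/2}),\qquad g(\zeta)=1+O(e^{-\beta/2}).\]
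By Rouch\'e's theorem, $1-f$ has a single, simple zero $\zeta_0$ in the disk. Since $f(0)=0$ and $f(1)\ge1$, we have $\zeta_0\in(0,1]$. Set $\alpha=a\beta'+\log\zeta_0$. Uniqueness follows from monotonicity. The energy bounds for increments give
\[f(\zeta)=\big(1+(3^{d-1}-1)e^{-2\beta'}\big)\zeta+O(e^{-4\beta})\qquad(0\le\zeta\le1),\]
which yields the expansion of $\alpha$.

On the circle $|\zeta|=e^{\beta/2}$ we have $|g/(1-f)|\le Ce^{-\beta/2}$. By the residue theorem, the coefficient of $\zeta^m$ in $g/(1-f)$ is
\[\frac{g(\zeta_0)}{f'(\zeta_0)}\,\zeta_0^{-m-1}+O(e^{-\beta(m+1)/2}),\]
and $g(\zeta_0)/f'(\zeta_0)=1+O(e^{-\beta/2})$. Multiplying by $e^{-a\beta'm}$ gives the total weight of the spines of height exactly $m$. Summing over heights proves the claim.
\end{proof}

\subsection{The base}
The next lemma shows that the first cut level comes early. Using two nested sequences of walls to account for the non-cut levels is an idea from~\cite[\S4]{GL2}.

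\begin{lemma}\label{lem:base}
For $h\ge1$ and $0\le J\le h$,
\[\P_n(M_n\ge h,\text{ and none of }1,\dots,J\text{ is a cut level})\le N^2e^{Ch-a\beta h-2\beta J}.\]
\end{lemma}

\begin{proof}
Let $\Gamma$ be in this event, and pick $u\in\cL_n$ with $H(u)\ge h$. If no wall outside $\fW_u$ crosses one of the levels $1,\dots,J$ in $\Gamma$, put $u'=u$ and $i=0$. Otherwise, let $i\le J$ be the highest level crossed by such a wall $W'$, and pick $u'\in S(W')\cap\cL_{n+1}$. Let $\Gamma'$ be built from $\fW_u\cup\fW_{u'}$. These walls have the same vertical positions in $\Gamma'$ as in $\Gamma$.

We claim that none of $1,\dots,J$ is a cut level of $\Gamma'$. Levels in $(i,J]$ are crossed by the same faces as in $\Gamma$. Suppose that $i'\le i$ is a cut level of $\Gamma'$. A regular vertex of height at least $i'$ would give $2^{d-1}$ plus cells at level $i'$, so there is none. Hence the spine above the cut lies over a connected set of irregular vertices, and belongs to a single wall. This wall is $W'$, because $W'$ crosses level $i$. The spine also passes over $u$, so $W'\in\fW_u$, a contradiction.

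Since $\Gamma'$ reaches height $h$, \eqref{eq:noncut} gives $\cE(\fW_u\cup\fW_{u'})\ge ah+2J$. Now apply Lemma~\ref{lem:tail} and sum over $u,u'$.
\end{proof}

Let $\pi_n(v)$ be the $\P_n$-probability that $\Gamma$ ends at $v$ and has no lower cut level. These events are disjoint, so $\sum_v\pi_n(v)\le1$. By~\eqref{eq:glue},
\begin{equation}\label{eq:first}
\P_n(\text{the first cut cell is $v$ and the spine above it is $X$})=\pi_n(v)\,\omega_n(X).
\end{equation}
Define
\[\hat\pi_n(v)=Be^{\alpha j(v)}\pi_n(v),\qquad\hat\pi_n(A)=\sum_{v:\,\rho(v)\in A}\hat\pi_n(v).\]
For all $J,h\ge1$ and all $u$,
\begin{equation}\label{eq:pihat}
\sum_{j(v)>J}\hat\pi_n(v)\le N^2e^{CJ-2\beta J},\qquad\sum_{\rho(v)=u,\ j(v)\le h}\hat\pi_n(v)\le e^{Ch}.
\end{equation}
The first bound follows from Lemma~\ref{lem:base}, applied to each level $j>J$ with the pair $(j,j-1)$. For the second, take $X$ in~\eqref{eq:first} to be a straight column reaching height $h$. This gives $\sum_v\pi_n(v)e^{-a\beta'(h-j(v))}\le\P_n(H(u)\ge h)$, and Lemma~\ref{lem:tail} applies.

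\section{Sharp estimates on the density of tall pillars}\label{sec:density}

Fix a large constant $K=K(d)\ge2^da$. Call $u$ an \emph{$h$-peak} if $H(u)\ge h$, and $H(u')<h$ for every $u'$ that precedes $u$ lexicographically and satisfies $|u'-u|\le Kh$. By Lemma~\ref{lem:mix}, the limit
\[q_h=\lim_{n\to\infty}\P_n(0\text{ is an $h$-peak})\]
exists. By the same lemma and the translation invariance of $w$, we can choose $K$ so that
\begin{equation}\label{eq:peak}
|\P(u\text{ is an $h$-peak})-q_h|\le e^{Ch-2a\beta h}
\end{equation}
in every gas whose activity equals $w$ on the walls contained in the $2Kh$-neighborhood of $u$.

\begin{theorem}\label{thm:density}
There is $\lambda=1+O(e^{-\beta/(5d)})$ such that
\[|e^{\alpha h}q_h-\lambda|\le2e^{-\beta h/(5d)}\qquad\text{for all }h\ge1.\]
Moreover, $\hat\pi_n(A)=\lambda|A|+o(N)$ as $n\to\infty$, uniformly over boxes $A\subset\cL_n$.
\end{theorem}

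We compute the probability of reaching height $h$ over a box twice, first from the walls and then from the first cut cell.

\begin{lemma}\label{lem:horizontal}
Let $A\subset\Z^{d-1}$ be a box with sides at most $\ell$, and let $h\ge1$. In every gas whose activity equals $w$ on the walls with $S(W)\subset A$,
\[\Big|\P\Big(\max_AH\ge h\Big)-q_h|A|\Big|\le e^{Ch}\big(\ell^{d-2}e^{-a\beta h}+|A|^2e^{-2a\beta h}\big).\]
\end{lemma}

\begin{proof}
Let $A^\circ$ be the set of vertices at distance more than $2Kh$ from $A^c$, so that $|A\setminus A^\circ|\le Ch\ell^{d-2}$. Let $Z$ count the $h$-peaks in $A^\circ$. If $H<h$ on $A\setminus A^\circ$, then $\max_AH\ge h$ if and only if $Z\ge1$, because the first vertex of $A$ with $H\ge h$ is a peak. Also $\E Z-\E[Z(Z-1)]\le\P(Z\ge1)\le\E Z$, and distinct $h$-peaks are more than $Kh$ apart. The claim now follows from~\eqref{eq:peak} and Lemma~\ref{lem:tail}.
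\end{proof}

\begin{lemma}\label{lem:vertical}
For all $n,h\ge1$ and every box $A\subset\cL_n$,
\[\big|e^{\alpha h}q_h|A|-\hat\pi_n(A)\big|\le e^{Ch}\big(n^{d-2}+N^2e^{-\beta h/4}\big).\]
\end{lemma}

\begin{proof}
Call a term \emph{negligible} if it is at most $e^{-\alpha h}$ times the right-hand side, for a suitable $C$. By Lemma~\ref{lem:horizontal}, $p=\P_n(\max_AH\ge h)$ equals $q_h|A|$ up to a negligible term. Let $J=\lceil h/2\rceil$. By Lemma~\ref{lem:base} and~\eqref{eq:first}, up to a negligible term we also have
\[p=\sum_{j(v)\le J}\pi_n(v)\sum_X\omega_n(X),\]
where $X$ ranges over the spines from $v$ that reach height $h$ over a vertex of $A$.

By~\eqref{eq:crude} and $\sum_v\pi_n(v)\le1$, spines with $\cE_0\ge2ah$ contribute a negligible amount, under either $\omega_n$ or $\omega$. All other spines stay within horizontal distance $Kh$ of $\rho(v)$. Let $\Delta$ be the set of vertices within distance $Kh$ of both $A$ and $A^c$, so that $|\Delta|\le e^{Ch}n^{d-2}$. For $\rho(v)\notin\Delta$ we may therefore replace the inner sum by
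\[\one\{\rho(v)\in A\}\,T(h-j(v)).\]
For $\rho(v)\in\Delta$, both this quantity and the inner sum are at most $e^{Ch}e^{-\alpha(h-j(v))}$, by~\eqref{eq:crude}. The second bound in~\eqref{eq:pihat} shows that these $v$ contribute a negligible amount, so we may make the same replacement for them.

Since $h-J+1\ge h/2$, Proposition~\ref{prop:renewal} gives, up to a negligible term,
\[p=e^{-\alpha h}\sum_{\rho(v)\in A,\ j(v)\le J}\hat\pi_n(v)\big(1+O(e^{-\beta h/4})\big).\]
By~\eqref{eq:pihat}, both the $O(\cdot)$ term and the restriction $j(v)\le J$ can be dropped at negligible cost.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Given $h$, take $n=\lceil e^{\beta h/(4d)}\rceil$ and $A=\cL_n$. Then $N^2e^{-\beta h/4}\le Cn^{d-2}$. Apply Lemma~\ref{lem:vertical} with $h$ and with $h+1$. The term $\hat\pi_n(A)$ is the same in both, so
\[\big|e^{\alpha h}q_h-e^{\alpha(h+1)}q_{h+1}\big|\le e^{Ch}/n\le e^{-\beta h/(5d)}.\]
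Hence $e^{\alpha h}q_h$ converges to some $\lambda$ at the stated rate.

To estimate $\lambda$ we compute $q_1$. Let $W_0$ be the wall formed by one plus cell $v$ at level $1$ with $\rho(v)=0$, so that $w(W_0)=e^{-a\beta'}$. If $0$ is a $1$-peak, then either $W_0$ is present or $\cE(\fW_0)\ge a+1$. Conversely, with probability $1-O(e^{-\beta})$ no hull comes within distance $K+2$ of $0$, and adding $W_0$ to such a configuration makes $0$ a $1$-peak. So $q_1=e^{-a\beta}(1+O(e^{-\beta}))$. It follows that $\lambda=1+O(e^{-\beta/(5d)})$.

For the last claim, apply Lemma~\ref{lem:vertical} with $h$ equal to
\begin{equation}\label{eq:hn}
h_n=\lceil4d\beta^{-1}\log n\rceil.
\end{equation}
Its right-hand side is then at most $Cn^{d-2+C/\beta}=o(N)$.
\end{proof}

\section{The Gumbel law of the maximum}\label{sec:gumbel}

From now on $\beta$ is fixed and $n\to\infty$. The exponent $\delta>0$ depends only on $d$ and may decrease from line to line.

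\begin{proposition}\label{prop:log}
Uniformly over integers $\alpha^{-1}\log n\le h\le h_n$,
\[-\log\mu_n^\mp(M_n<h)=(1+O(n^{-\delta}))\,\lambda Ne^{-\alpha h}.\]
\end{proposition}

\begin{proof}
Put $q=\lambda e^{-\alpha h}$. In this range of $h$ we have $n^{-C}\le q\le2/n$ and $e^{Ch}\le n^{C/\beta}$, and Theorem~\ref{thm:density} gives $q_h=(1+O(n^{-\delta}))q$.

Partition $\cL_n$ into boxes $Q$ with sides between $\ell$ and $2\ell$, where $\ell=\lfloor n^{1/(2d)}\rfloor$. Then $|Q|\le\sqrt n$. Let $Q^-$ be the set of vertices at distance more than $\log^3n$ from $Q^c$. For $A\in\{Q,Q^-\}$ and any gas as in Lemma~\ref{lem:horizontal}, that lemma gives
\begin{equation}\label{eq:block}
\P\Big(\max_AH\ge h\Big)=(1+O(n^{-\delta}))\,q|Q|.
\end{equation}

\emph{Lower bound on the probability.} By Lemma~\ref{lem:plus}, the events $\{\max_QH<h\}$ are decreasing in $\sigma$. The FKG inequality, \eqref{eq:block} and $q|Q|\le2n^{-1/2}$ give
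\[\mu_n^\mp(M_n<h)\ge\prod_Q\mu_n^\mp\Big(\max_QH<h\Big)\ge\exp\big(-(1+O(n^{-\delta}))qN\big).\]

\emph{Upper bound on the probability.} Call a wall \emph{internal} if $S(W)^+$ is contained in one box, and \emph{large} if $\cE(W)>\log^2n$. Condition on the set of non-internal walls present. The internal walls of the different boxes then form independent gases. The activity in $Q$ is $w$, restricted to the internal walls of $Q$ that are compatible with the conditioned ones.

Call $Q$ \emph{spoiled} if it meets the hull of a large conditioned wall. If $Q$ is not spoiled, then by~\eqref{eq:size} the hulls of all conditioned walls are at distance more than $1$ from $Q^-$. In that case $H$ on $Q^-$ is determined by the gas in $Q$, and~\eqref{eq:block} applies to this gas with $A=Q^-$. Writing $Y$ for the total size of the spoiled boxes, we obtain
\[\P_n(M_n<h)\le\exp\big(-(1-O(n^{-\delta}))qN\big)\,\E_n\big[e^{qY}\big].\]

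A box that meets $\hat S(W)$ either meets $S(W)$ or is contained in $\hat S(W)$. Every line in direction $e_1$ that meets $\hat S(W)$ also meets $S(W)$, so $|\hat S(W)\cap\cL_n|\le(2n+1)|S(W)|$. Hence $W$ spoils boxes of total size at most $Cn\cE(W)$. Since $q\le2/n$, \eqref{eq:peierls} and Lemma~\ref{lem:count} give
\[\E_n\big[e^{qY}\big]\le\prod_{W\text{ large}}\big(1+e^{C\cE(W)}w_n(W)\big)\le\exp\big(CNe^{-\log^2n}\big).\]
The last exponent is $o(n^{-1}qN)$, because $q\ge n^{-C}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}]
The expansions of $\alpha$ and $\lambda$ are in Proposition~\ref{prop:renewal} and Theorem~\ref{thm:density}. The statement about $\mu^-$ is part of Lemma~\ref{lem:uniform} below. The variable $\lfloor t_n+G/\alpha\rfloor$ is less than $h$ with probability $\exp(-\lambda Ne^{-\alpha h})$. Under the monotone coupling, the expectation in the theorem therefore equals
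\[\sum_{h\in\Z}\big|\mu_n^\mp(M_n<h)-\exp(-\lambda Ne^{-\alpha h})\big|.\]
Each of the $O(\log n)$ terms covered by Proposition~\ref{prop:log} is $O(n^{-\delta})$. The terms with smaller $h$ sum to at most $e^{-n/C_\beta}$ for large $n$, by monotonicity in $h$ and because $M_n\ge0$. The terms with $h>h_n$ sum to at most $CN\sum_{h>h_n}e^{Ch-a\beta h}=O(n^{-1})$, by Lemma~\ref{lem:tail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}(b)]
Sample $\sigma$ from $\mu_n^\mp$ and shift it down by one level. Set to minus the cells of $\Lambda_n$ at levels $-1,0,1$ that touch $\partial\Lambda_n$, and restore the Dobrushin boundary conditions. Call the result $\sigma'$. The shift changes the boundary conditions along $O(n^{d-2})$ faces, and we then change $O(n^{d-2})$ spins. So the law of $\sigma'$ has density at most $e^{C\beta n^{d-2}}$ with respect to $\mu_n^\mp$.

The frozen plus cells at level $0$ have no plus $*$-neighbor inside $\Lambda_n$ in $\sigma'$. Hence, inside $\Lambda_n$, the cluster $P$ of $\sigma'$ is contained in the shifted cluster of $\sigma$. By Lemma~\ref{lem:plus},
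\[\mu_n^\mp(M_n<h+1)\le e^{C\beta n^{d-2}}\mu_n^\mp(M_n<h)\qquad(h\ge1).\]
Let $k=\alpha^{-1}\log n-h\ge1$. Iterate this inequality up to height $\lceil\alpha^{-1}\log n\rceil$ and apply Proposition~\ref{prop:log} there. This gives $-\log\mu_n^\mp(M_n<h)\le C\beta kn^{d-2}$. On the other hand, $\lambda Ne^{-\alpha h}\ge e^{\alpha k}n^{d-2}$, which is more than twice as large when $\beta$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Fix $k_0\in\Z$, and call $u$ \emph{high} if $H(u)\ge h:=\lfloor t_n\rfloor+k_0$. Use the boxes from the proof of Proposition~\ref{prop:log}. We have $Ne^{-\alpha h}=O(1)$. By Lemma~\ref{lem:tail} and union bounds, the following hold with probability $1-o(1)$: no wall is large, every high vertex lies in some $Q^-$, and any two high vertices in the same box are within distance $Kh$. On this event, a box with $Y_Q:=\max_{Q^-}H\ge h$ contains exactly one high local maximum, which has height $Y_Q$. There are no other high local maxima.

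Condition on a set of non-internal walls none of which is large. The $Y_Q$ are then independent, and~\eqref{eq:block} gives, for each fixed $k$,
\[\P_n\big(Y_Q\ge\lfloor t_n\rfloor+k\mid\text{non-internal walls}\big)=(1+o(1))\,\frac{|Q|}{N}\,e^{-\alpha(k-s)}.\]
The boxes have diameter $o(n)$, so the Poisson limit theorem for independent rare events completes the proof.
\end{proof}

\section{The far right tail}\label{sec:far}

For $h>h_n$ we need the weights of spines in the cylinder. Put
\[s_n(v,m)=B^{-1}e^{\alpha m}T_n(v,m)\qquad(m\in\Z).\]
By Proposition~\ref{prop:renewal}, $\omega(X)e^{\alpha\hgt(X)}$ is a probability distribution on increments. Let $R_k\in\Z^d$ be the displacement of the cut cell after $k$ independent increments with this law. Let $\tau_k$ be its last coordinate, and write $\mathsf P,\mathsf E$ for the law of this walk. By~\eqref{eq:crude} and~\eqref{eq:gap}, for all $n\le\infty$,
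\begin{equation}\label{eq:expmom}
\sum_{X\text{ a piece from }v}\omega_n(X)\,e^{\alpha\hgt(X)+\cE_0(X)}\le C_\beta.
\end{equation}
By lattice symmetry, the horizontal part of $R_1$ is centered and has scalar covariance. It is nondegenerate because of the diagonal increments. Set $\varsigma^2=\mathsf E[(R_1\cdot e_1)^2]/\mathsf E[\tau_1]$. By Donsker's theorem and the law of large numbers, the horizontal position at height $tn^2$, divided by $n$, converges as a process to a Brownian motion run at speed $\varsigma^2$.

Let $\vartheta_t(y)$ be the probability that a standard Brownian motion from $y$ stays in $(-1,1)^{d-1}$ until time $t$. Its average over $y\in(-1,1)^{d-1}$ is $\Theta(t)^{d-1}$.

\begin{proposition}\label{prop:survival}
Suppose that $\rho(v)/n\to y\in(-1,1)^{d-1}$, $m\to\infty$ and $m/n^2\to t\in[0,\infty)$. Then $s_n(v,m)\to\vartheta_{\varsigma^2t}(y)$.
\end{proposition}

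The weights $\omega_n$ differ from $\omega$ near $\partial\Lambda_n$, and could in principle attract or reflect the spine. The next two lemmas rule this out. Let $E_n(v,m)$ be the event that a plus $*$-path of cells in $\Lambda_n$ joins $v$ to level $j(v)+m$.

\begin{lemma}\label{lem:uniform}
We have $s_n(v,m)\le C_\beta$ for all $n\le\infty$, all $v$ and all $m$. Moreover,
\[C_\beta^{-1}e^{-\alpha m}\le\mu^-(E_\infty(v,m))\le C_\beta e^{-\alpha m}\qquad(m\ge0).\]
\end{lemma}

\begin{proof}
It suffices to take $m\ge0$. Sum over decorations and use~\eqref{eq:law}. This bounds $T_n(v,m)$ by $C_\beta\sum_\gamma\mu_n^-(\gamma\text{ is a component of }F(\sigma))$, where $\gamma$ ranges over contours whose lowest level is $\{v\}$ and which reach level $j(v)+m$. These events are disjoint, since each $\gamma$ contains the bottom face of $v$. By Lemma~\ref{lem:plus}(i), each implies $E_n(v,m)$ or $E_n(v-e_d,m+1)$. The latter events are increasing, and $\mu^-$ dominates $\mu_n^-$, so
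\begin{equation}\label{eq:mono}
T_n(v,m)\le C_\beta\big[\mu^-(E_n(v,m))+\mu^-(E_n(v-e_d,m+1))\big].
\end{equation}
For $n=\infty$, this and Proposition~\ref{prop:renewal} give the lower bound in the lemma.

Under $\mu^-$, a plus cell is almost surely enclosed by a component $\gamma$ of $F(\sigma)$. By Lemma~\ref{lem:plus}(i), $\gamma$ then encloses its whole plus $*$-cluster. So $\mu^-(E_n(v,m))$ is at most the total $w$-weight of the decorated contours that enclose $v$, reach level $j(v)+m$, and whose cut cells at levels $j(v),\dots,j(v)+m$ lie in $\Lambda_n$.

Split such a contour at its first cut cell $v'$ in these levels, say at level $j(v)+i$. The lower part $\Gamma'$ encloses $v$, and $\cE(\Gamma')\ge(a+2)i$ by~\eqref{eq:noncut}. Hence $w(\Gamma')e^{\alpha i}\le e^{-c\beta\cE(\Gamma')}$. If there is no such cut cell, the same bound holds for the whole contour with $i=m$. By~\eqref{eq:glue} and Lemma~\ref{lem:count},
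\begin{equation}\label{eq:inside}
e^{\alpha m}\mu^-(E_n(v,m))\le Ce^{-m}+\sum_{\Gamma'}e^{-c\beta\cE(\Gamma')}\,e^{\alpha(m-i)}\,T_n^{\rm in}(v',m-i).
\end{equation}
Here $T_n^{\rm in}(v',m')$ is the $\omega$-weight of the spines from $v'$ of height at least $m'$ whose cut cells up to level $j(v')+m'$ lie in $\Lambda_n$. Since $T_n^{\rm in}(v',m')\le T(m')\le Ce^{-\alpha m'}$, the right-hand side of~\eqref{eq:inside} is bounded. Together with~\eqref{eq:mono}, this proves the upper bounds.
\end{proof}

Call a spine from $v$ of height at least $m$ \emph{$m$-rough} if some piece starting below level $j(v)+m$ has $\cE_0\ge m^{1/4}$. Sum over the level where this piece starts. Bound the piece by~\eqref{eq:expmom}, and the parts below and above it by Lemma~\ref{lem:uniform}. This gives, for all $n\le\infty$,
\begin{equation}\label{eq:rough}
e^{\alpha m}\sum_{X\ m\text{-rough}}\omega_n(X)\le C_\beta\,m\,e^{-m^{1/4}}.
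\end{equation}

\begin{lemma}\label{lem:kill}
Fix $\epsilon>0$. Uniformly over $v$ within distance $\epsilon n$ of $\partial\Lambda_n$ and $m\ge\epsilon n^2$, we have $s_n(v,m)\le C_\beta\sqrt\epsilon+o(1)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:mono} it suffices to bound~\eqref{eq:inside}. The terms with $\cE(\Gamma')\ge\sqrt n$ contribute $o(1)$. In the others, $v'$ is within $2\epsilon n$ of $\partial\Lambda_n$ and $m'=m-i\ge\epsilon n^2/2$. Discard the $m'$-rough spines using~\eqref{eq:rough}. Split each remaining spine at its first cut cell at height at least $m'/2$ above $v'$, and bound the upper part by Proposition~\ref{prop:renewal}. This gives
\[e^{\alpha m'}T_n^{\rm in}(v',m')\le C\,\mathsf P\big(v'+R_k\subset\Lambda_n\text{ whenever }\tau_k\le m'/2\big)+o(1).\]
A Brownian motion started within $2\epsilon$ of a hyperplane avoids it for time $\varsigma^2\epsilon/4$ with probability at most $C_\beta\sqrt\epsilon$. The lemma follows.
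\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:survival}]
Fix $\epsilon>0$ smaller than the distance from $y$ to the boundary. Call a cell \emph{deep} if it lies in $\Lambda_n$ at distance more than $\epsilon n$ from $\partial\Lambda_n$. Let $\theta$ be the first $k$ such that $\tau_k\ge m-m^{1/3}$ or $v+R_k$ is not deep. Let $\mathcal G$ be the event that the first $\theta$ increments all have $\cE_0<m^{1/4}$. By~\eqref{eq:expmom}, $\mathsf P(\mathcal G)\to1$.

Consider a spine of height at least $m$ that is not $m$-rough. Its cap starts above height $m-m^{1/3}$, so its increments continue until the stopping rule is met, and they satisfy $\mathcal G$. Increments satisfying $\mathcal G$ start at deep cells and have diameter $o(n)$. They therefore lie in $\Lambda_n$, where $\omega_n=\omega$. By~\eqref{eq:glue} and~\eqref{eq:rough},
\[s_n(v,m)=\mathsf E\big[s_n(v+R_\theta,m-\tau_\theta)\,\one_{\mathcal G}\big]+o(1).\]
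There are three cases on $\mathcal G$.
\begin{enumerate}[(i)]
\item The cell $v+R_\theta$ is deep. Then $m''=m-\tau_\theta$ lies in $[m^{1/3}-m^{1/4},m^{1/3}]$, so $m''\to\infty$ and $m''=o(n)$. Spines from this cell that leave $\Lambda_n$ have $\cE_0\ge c\epsilon n$. By~\eqref{eq:crude} and Proposition~\ref{prop:renewal}, the integrand is $1+o(1)$.
\item The cell is not deep and $m-\tau_\theta\ge\epsilon n^2$. By Lemma~\ref{lem:kill}, the integrand is at most $C_\beta\sqrt\epsilon+o(1)$.
\item The cell is not deep and $m-\tau_\theta<\epsilon n^2$. By Lemma~\ref{lem:uniform}, the integrand is at most $C_\beta$.
\end{enumerate}
Let $\eta_\epsilon$ be the exit time from $(-1+\epsilon,1-\epsilon)^{d-1}$ of the limiting Brownian motion started at $y$. The probability of (i) tends to $\mathsf P(\eta_\epsilon>t)$. The probability of (iii) has upper limit at most $\mathsf P(t-\epsilon\le\eta_\epsilon\le t)$. As $\epsilon\to0$, these tend to $\vartheta_{\varsigma^2t}(y)$ and to $0$ respectively.
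\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tails}(a)]
For $h\le h_n$ the claim is Proposition~\ref{prop:log}. It remains to consider sequences with $h>h_n$ and $h/n^2\to t\in[0,L]$. By~\eqref{eq:first} and Lemma~\ref{lem:base} with $J=h$,
\[e^{\alpha h}\mu_n^\mp(M_n\ge h)=\sum_{j(v)\le h}\hat\pi_n(v)\,s_n(v,h-j(v))+O(N^2e^{-\beta h}).\]
The error term is $o(N)$, by~\eqref{eq:hn}. By~\eqref{eq:pihat} and Lemma~\ref{lem:uniform}, the cells with $j(v)>h_n/2$ also contribute $o(N)$.

Give the point $\rho(v)/n$ mass $\hat\pi_n(v)/N$ for each of the remaining cells. By Theorem~\ref{thm:density}, this measure converges weakly to $\lambda$ times the uniform probability measure on $[-1,1]^{d-1}$. The integrand $s_n$ is bounded. By Proposition~\ref{prop:survival}, it converges to the continuous function $\vartheta_{\varsigma^2t}$, uniformly on compact subsets of the open cube. Therefore
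\[\mu_n^\mp(M_n\ge h)=(1+o(1))\,\lambda Ne^{-\alpha h}\,\Theta(\varsigma^2t)^{d-1}.\]
This tends to $0$, so it is asymptotic to $-\log\mu_n^\mp(M_n<h)$.
\end{proof}

\end{document}
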